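\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\def\OO{\mathcal O}
\def\eps{\varepsilon}

\title{Breakdown of heteroclinic connections in the analytic Hopf-zero singularity: The Stokes constant from a recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an analytic unfolding of the Hopf-zero singularity, the one-dimensional invariant manifolds of the two saddle-foci are exponentially close, and the leading coefficient of their distance is given by a Stokes constant. Baldom\'a, Capi\'nski, Guardia and Seara \cite{BCGS} gave a method to enclose this constant, based on quantitative fixed point arguments and validated integration of differential equations, and proved with a computer that it is non-zero in two examples. We give a simpler proof of these results. For any unfolding, we enclose the constant to arbitrary accuracy using one scalar recurrence and one majorant estimate. For the two examples no computer is needed: we prove that the constant is non-zero and give a closed expression for it with error below $3\cdot10^{-5}$.
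\end{abstract}

\tableofcontents

\section{Introduction}

A standard route to chaotic dynamics is to show that a connection between hyperbolic objects, present in an integrable approximation, is broken in the full system. When an analytic system combines a fast rotation with a slow hyperbolic motion, the resulting gap is exponentially small, and Melnikov's method does not in general predict its size. The complex matching technique that goes back to Lazutkin \cite{Laz} gives an asymptotic formula for the gap. The exponent in this formula is explicit, but the prefactor, called the Stokes constant, depends on all the Taylor coefficients of the system. The formula proves that the connection breaks only once this constant is known to be non-zero.

For the one-dimensional heteroclinic connection of the Hopf-zero singularity, the asymptotic formula was established in \cite{BS,BCS}. It is one of the ingredients in the construction of Shilnikov orbits in \cite{BIS}. The Stokes constant was enclosed in \cite{BCGS}, in three stages. First, the contraction argument that produces two special solutions of an inner equation is made quantitative. Next, these solutions are continued to a common point by interval integration in $\mathbb R^6$. Finally, a second integral equation relates their difference at that point to the constant. This strategy was later applied to the restricted three body problem in \cite{BCGG}.

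The purpose of this paper is to obtain the enclosures without these three stages. We read the Stokes constant from the coefficients of the formal solution of the inner equation, and we control those coefficients by induction.

\begin{remark}
The relation between Stokes constants and late coefficients is well known; see \cite{CK,OD}. We derive the case we need by the classical Cauchy--Heine argument \cite{Bal}. The closest precedent for our method is the work of Costin, Costin and Kohut \cite{CCK}. They proved that a Stokes constant of the Hele-Shaw problem is non-zero by normalizing the coefficients of a formal solution and bounding their increments inductively, and they pointed out that the idea applies to generic systems of rank one. For planar saddle-nodes, convergence of the normalized coefficients is proved in \cite{Kri}, where the analogy with the Hopf-zero constant is noted. What we add is an explicit error bound valid for every Hopf-zero unfolding, and the closed-form computation for the examples of \cite{BCGS}.
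\end{remark}

\subsection{Unfoldings of the Hopf-zero singularity}

After a normal form step and a scaling, the unfoldings studied in \cite{BCGS} read
\begin{equation}\label{eq:unfolding}
\begin{aligned}
\dot x&=-xz+\left(\alpha\delta^{-1}+\alpha_2\delta+cz\right)y+\delta^{-2}f(\delta x,\delta y,\delta z,\delta),\\
\dot y&=-\left(\alpha\delta^{-1}+\alpha_2\delta+cz\right)x-yz+\delta^{-2}g(\delta x,\delta y,\delta z,\delta),\\
\dot z&=-1+b(x^2+y^2)+z^2+\delta^{-2}h(\delta x,\delta y,\delta z,\delta).
\end{aligned}
\end{equation}
Here $\delta>0$ is small, $\alpha>0$, the constants $\alpha_2,b,c$ are real, and $f,g,h$ are real analytic and vanish to order three at the origin. We put
\[
h_0=-\lim_{z\to0}z^{-3}h(0,0,z,0),\qquad \gamma=c+\alpha h_0 .
\]
The system has two saddle-foci near $(0,0,\pm1)$, whose one-dimensional invariant manifolds coincide when $f=g=h=0$. In general, by \cite{BCS}, the distance between these manifolds in the plane $z=0$ is
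\[
\delta^{-2}e^{-\frac{\alpha\pi}{2\delta}}e^{\frac{\pi\gamma}{2}}\left(|\Theta|+\OO\left(\frac1{\log(1/\delta)}\right)\right),
\]
where $\Theta$ is the Stokes constant, which we now define.

\subsection{The inner equation}

Let $F_1,F_2,H$ be the functions of $(\phi,\varphi,\eta)$ obtained by evaluating $f+ig$, $f-ig$, $h$ at $\left(\frac{\phi+\varphi}2,\frac{\phi-\varphi}{2i},\eta,0\right)$. With $\eta=-1/s$, the inner equation is
\begin{equation}\label{eq:inner}
\frac{d\phi}{ds}=\frac{\left(-i\alpha+\frac{1+ic}s\right)\phi+F_1}{1+s^2(b\phi\varphi+H)},\qquad
\frac{d\varphi}{ds}=\frac{\left(i\alpha+\frac{1-ic}s\right)\varphi+F_2}{1+s^2(b\phi\varphi+H)}.
\end{equation}
The inner equation written in \cite{BCGS} is the case $c=0$. The following theorem defines $\Theta$. It is also the starting point of \cite{BCGS}, and it is the only result on \eqref{eq:inner} that we use.

\begin{theorem}[\cite{BS}; see also {\cite[Section 2.3]{BCS}}]\label{th:inner}
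For $\rho$ large, equation \eqref{eq:inner} has solutions $\psi^\pm=(\phi^\pm,\varphi^\pm)$ that are analytic and $\OO(|s|^{-3})$ on $\{|s|\ge\rho,\ \pm\Re s\ge0\}$. There is $\Theta\in\mathbb C$ such that, as $s\to\infty$ with $\arg s=-\pi/2$,
\[
\psi^+(s)-\psi^-(s)=s^{1+i\gamma}e^{-i\alpha s}\left[(\Theta,0)+\OO(|s|^{-1})\right].
\]
\end{theorem}

The original statement holds on larger sectors, which we do not need. It gives no information on the value of $\Theta$.

\subsection{Main results}

Our first result is Theorem~\ref{th:general} below. For every unfolding \eqref{eq:unfolding}, it encloses $\Theta$ in explicit discs whose radii tend to zero and whose centres come from finitely many steps of a recurrence. In particular, it certifies that $\Theta\ne0$ whenever this is true. The second result concerns the family
\begin{equation}\label{eq:family}
\alpha=b=1,\qquad c=0,\qquad g=h=0,\qquad f(X,Y,Z,\delta)=Z^3+\lambda XYZ,\qquad\lambda\in\mathbb R.
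\end{equation}

\begin{theorem}\label{th:examples}
The Stokes constant of \eqref{eq:family} is non-zero for $|\lambda|\le28$. For $|\lambda|\le4$,
\[
\left|\Theta-\frac\pi3\left(1+S_1+i\lambda S_2\right)\right|<3\cdot10^{-5},
\]
where
\[
S_1=\frac{467}{720}-\frac{14}{15}\log2=0.0016737\ldots,\qquad
S_2=\frac29\log2-\frac{11}{72}=0.0012549\ldots
\]
\end{theorem}

Since $\frac\pi3(1+S_1)=1.0489502\ldots$ and $\frac\pi3S_2=0.00131415\ldots$, we obtain the following enclosures. They are contained in the sharpest ones given in \cite{BCGS} for its two examples.
\[
\begin{array}{ll|cc}
&&\Re\Theta&\Im\Theta\\ \hline
\lambda=0&\text{\cite{BCGS}}&[1.047906,\,1.049289]&[-0.00070294,\,0.00070294]\\
&\text{here}&[1.048920,\,1.048981]&0\\ \hline
\lambda=4&\text{\cite{BCGS}}&[1.036525,\,1.0612062]&[0.004738,\,0.005355]\\
&\text{here}&[1.048920,\,1.048981]&[0.005226,\,0.005287]
\end{array}
\]
For $\lambda=0$ the constant is real because the recurrence \eqref{eq:recex} below is real.

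\begin{remark}
In the arXiv version of \cite{BCGS}, the second example is introduced with $\lambda=2$. However, the functions $F_1=F_2=-s^{-3}+\frac is(\phi^2-\varphi^2)$ given there, and the vector field integrated in its Appendix B, correspond to $\lambda=4$. The enclosure stated there belongs to $\lambda=4$. Theorem~\ref{th:examples} covers both values; for $\lambda=2$ it gives $\Im\Theta\in[0.002598,0.002659]$.
\end{remark}

Section~\ref{sec:method} presents the general method. In Section~\ref{sec:examples} we apply it to \eqref{eq:family} and prove that $\Theta\neq0$. Section~\ref{sec:improve} gives the accurate value.

\section{Rigorous computation of the Stokes constant}\label{sec:method}

The method has two parts.
\begin{itemize}
\item Part 1: We express $\Theta$ as a limit of normalized coefficients of the formal solution.
\item Part 2: We bound the distance from the $N$-th normalized coefficient to that limit.
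\end{itemize}
Neither part requires an explicit value of the radius $\rho$ in Theorem~\ref{th:inner}.

For a formal series $w=\sum w_nt^n$, let $w^*=\sum(-1)^n\overline{w_n}\,t^n$. We write $v\ll w$ if $|v_n|\le w_n$ for all $n$. This relation is preserved by sums, products and derivatives, and $v\ll w$ implies $v^*\ll w$. We compare all series with
\[
E=\sum_{n\ge3}E_nt^n=t^3+4t^4+20t^5+\cdots,\qquad E_n=\frac{n!}6 .
\]

\subsection{Scheme of the method. The formal solution}

Put $t=1/(i\alpha s)$, so that $\eta=-i\alpha t$, and let $'=d/dt$. The first equation in \eqref{eq:inner} becomes
\[
\bigl(1-(1+ic)t\bigr)\phi=\left(t^2-\frac{b\phi\varphi+H}{\alpha^2}\right)\phi'+\frac{F_1}{i\alpha}.
\]
Multiplying by $q=1-i\alpha h_0t$, we get
\begin{equation}\label{eq:AB}
\phi-(1+i\gamma)t\phi-t^2\phi'=A(t,\phi,\varphi)+B(t,\phi,\varphi)\,\phi',
\end{equation}
where $A$ and $B$ are the convergent power series
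\[
A=\frac{qF_1}{i\alpha}-i\alpha h_0(1+ic)t^2\phi,\qquad
B=q\left(t^2-\frac{b\phi\varphi+H}{\alpha^2}\right)-t^2 .
\]
Give weight $1$ to $t$ and weight $3$ to $\phi$ and $\varphi$. Since $F_1$ and $H$ vanish to order three, and the factor $q$ cancels the term $t^3$ in $B$, we have:
\begin{itemize}
\item[(W)] The monomials of $A$ have weight at least $3$, and at least $5$ if they contain $\phi$ or $\varphi$. The monomials of $B$ have weight at least $4$.
\end{itemize}
For a formal series $w=\OO(t^3)$, define
\[
R(w)=A(t,w,w^*)+B(t,w,w^*)\,w'.
\]
By (W), $R(w)=\OO(t^3)$, and $R(w)_n$ depends only on $w_3,\dots,w_{n-2}$. Hence \eqref{eq:AB}, with $\varphi=\phi^*$, has a unique formal solution $\phi=\sum_{n\ge3}\phi_nt^n$. It is given by
\begin{equation}\label{eq:rec}
\phi_2=0,\qquad \phi_n=(n+i\gamma)\phi_{n-1}+R(\phi)_n\quad(n\ge3).
\end{equation}
We normalize its coefficients by
\[
G_n=\prod_{k=4}^n(k+i\gamma)=\frac{\Gamma(n+1+i\gamma)}{\Gamma(4+i\gamma)},\qquad \theta_n=\frac{\phi_n}{G_n}\qquad(n\ge3).
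\]
Then \eqref{eq:rec} says that
\begin{equation}\label{eq:theta}
\theta_n=\sum_{k=3}^n\frac{R(\phi)_k}{G_k}.
\end{equation}
Since $|1+i\gamma/k|\le e^{\gamma^2/(2k^2)}$ and $\sum_{k\ge4}k^{-2}<1/3$, we also have
\begin{equation}\label{eq:kappa}
E_n\le|G_n|\le\kappa E_n,\qquad \kappa=e^{\gamma^2/6}.
\end{equation}

\begin{proposition}\label{prop:limit}
The sequence $\theta_n$ converges, and
\[
\Theta=K\lim_{n\to\infty}\theta_n,\qquad K=\frac{2\pi\,\alpha^{1+i\gamma}e^{-\pi\gamma/2}}{\Gamma(4+i\gamma)} .
\]
\end{proposition}

The proof, an application of Cauchy's formula, is in Appendix~\ref{app:limit}.

\subsection{Computing the Stokes constant: the error bound}

Let $\widehat A,\widehat B$ be obtained from $A,B$ by replacing each Taylor coefficient by its modulus. For $M>0$, define the convergent series
\[
a(t)=\widehat A(t,0,0),\qquad
\Lambda(t)=\frac{\widehat A(t,6Mt^3,6Mt^3)-a(t)}{6t^3}+\frac M{t^2}\,\widehat B(t,6Mt^3,6Mt^3).
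\]
Their coefficients are non-negative, and $\Lambda=\OO(t^2)$ by (W). We shall use the telescoping sum
\begin{equation}\label{eq:sigma}
\sigma(k,m)=\sum_{n\ge m}\frac{(n-k)!}{n!}=\frac{(m-k)!}{(k-1)\,(m-1)!}\qquad(m\ge k\ge2).
\end{equation}
For $N\ge3$, set
\begin{equation}\label{eq:eps}
\eps_N(M)=\sum_{n>N}\frac{a_n}{E_n}+\sum_{k\ge2}\Lambda_k\,\sigma\bigl(k,\max\{N+1,k+3\}\bigr).
\end{equation}
This is an increasing function of $M$, and a finite sum when $f,g,h$ are polynomials.

\begin{lemma}\label{lem:majorant}
If $w\ll ME$, then $\sum_{n>N}|R(w)_n|/E_n\le\eps_N(M)$. Moreover, if $a$ and $\Lambda$ converge at $r>0$, then
\begin{equation}\label{eq:epsbound}
\eps_N(M)\le\frac{6e^{1/r}}N\left(\frac{a(r)}r+r\Lambda(r)\right).
\end{equation}
\end{lemma}

\begin{proof}
We start from the two inequalities
\[
t^2E'\ll E,\qquad E^2\ll6t^3E.
\]
The first says that $(n-1)E_{n-1}\le E_n$. For the second, consider $\sum_{j=3}^{n-3}E_jE_{n-j}$. The extreme terms equal $E_{n-3}$. There are fewer than $n-3$ other terms, and each is at most $E_4E_{n-4}=4E_{n-4}$. So the sum is at most $2E_{n-3}+4E_{n-3}$.

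It follows that $E^{j+1}\ll(6t^3)^jE$ for all $j\ge0$. Therefore
\[
(ME)^j\ll(6Mt^3)^j\frac{E}{6t^3}\quad(j\ge1),\qquad
(ME)^jME'\ll(6Mt^3)^j\frac{ME}{t^2}\quad(j\ge0).
\]
Applying these bounds to the monomials of $A$ and $B$, respectively, gives $R(w)\ll a+\Lambda E$. The coefficient of $t^n$ in $t^kE$, divided by $E_n$, is $(n-k)!/n!$ if $n\ge k+3$, and zero otherwise. Summing over $n>N$ proves the first claim.

For $k\ge2$ and $n\ge k+3$ we have $n!/(n-k)!\ge n(n-1)(k+1)!/6$. Thus the factor of $\Lambda_k$ in \eqref{eq:eps} is at most $6/(N(k+1)!)$. Also $1/E_n\le6/(N(n-1)!)$ for $n>N$. Now \eqref{eq:epsbound} follows from $a_n\le a(r)r^{-n}$ and $\Lambda_k\le\Lambda(r)r^{-k}$.
\end{proof}

\begin{theorem}\label{th:general}
Consider any unfolding \eqref{eq:unfolding}. If $N\ge3$ and $M>0$ satisfy
\begin{equation}\label{eq:test}
\kappa\left(\max_{3\le n\le N}|\theta_n|+\eps_N(M)\right)\le M,
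\end{equation}
then
\begin{equation}\label{eq:enclosure}
|\Theta-K\theta_N|\le|K|\,\eps_N(M).
\end{equation}
The choice $M=M_N=1+\kappa\max_{3\le n\le N}|\theta_n|$ satisfies \eqref{eq:test} for all large $N$, and $\eps_N(M_N)=\OO(1/N)$.
\end{theorem}

\begin{proof}
We show by induction that $|\phi_n|\le ME_n$. For $n\le N$ this follows from \eqref{eq:kappa} and \eqref{eq:test}. Let $n>N$, and assume the bound for all smaller indices. The truncation $w=\sum_{j<n}\phi_jt^j$ satisfies $w\ll ME$, and $R(w)_k=R(\phi)_k$ for $k\le n$. By \eqref{eq:theta}, \eqref{eq:kappa} and Lemma~\ref{lem:majorant},
\[
|\theta_n-\theta_N|\le\eps_N(M).
\]
Then \eqref{eq:test} gives $|\phi_n|\le\kappa|\theta_n|E_n\le ME_n$, which closes the induction. Letting $n\to\infty$ and using Proposition~\ref{prop:limit}, we obtain \eqref{eq:enclosure}.

By the same proposition, the numbers $M_N$ have a finite supremum $M_\infty$. Hence $\eps_N(M_N)\le\eps_N(M_\infty)=\OO(1/N)$ by \eqref{eq:epsbound}, and \eqref{eq:test} holds as soon as $\kappa\,\eps_N(M_N)\le1$.
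\end{proof}

\subsection{Computing the Stokes constant: the algorithm}

\begin{itemize}
\item Step 1: Write down $A$, $B$, $\gamma$ and $K$.
\item Step 2: Choose $N$ and compute $\theta_3,\dots,\theta_N$ from \eqref{eq:rec}.
\item Step 3: Choose $M$, for instance $M_N$, and bound $\eps_N(M)$ by \eqref{eq:eps} or \eqref{eq:epsbound}.
\item Step 4: If \eqref{eq:test} holds, then $\Theta$ lies in the disc \eqref{eq:enclosure}. If it fails, or if more accuracy is wanted, increase $N$.
\end{itemize}
We conclude that $\Theta\neq0$ when \eqref{eq:test} holds and $\eps_N(M)<|\theta_N|$. If $\Theta\ne0$ and $M=M_N$, this happens for all large $N$.

\section{Examples}\label{sec:examples}

We run the algorithm for the family \eqref{eq:family}.

\medskip\noindent\textbf{Step 1.} Here $F_1=\eta^3+\frac{\lambda}{4i}\eta(\phi^2-\varphi^2)$, $H=0$ and $\eta=-it$. So
\[
A=t^3+\frac{i\lambda}4t(\phi^2-\varphi^2),\qquad B=-\phi\varphi,\qquad \gamma=0,\qquad\kappa=1,\qquad K=\frac\pi3 .
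\]

\noindent\textbf{Step 2.} We have $G_n=E_n$ and $R(\phi)=t^3+Q(\phi)$, where
\[
Q(\phi)=-\phi\phi^*\phi'+\frac{i\lambda}4\,t\left(\phi^2-(\phi^*)^2\right).
\]
Thus \eqref{eq:theta} reads
\begin{equation}\label{eq:recex}
\theta_n=\frac{\phi_n}{E_n}=1+\sum_{k\le n}\frac{Q(\phi)_k}{E_k}.
\end{equation}
Since $\phi=t^3+\OO(t^4)$ and $\phi^*=-t^3+\OO(t^4)$, we have $Q(\phi)=\OO(t^8)$. Hence $\theta_3=\dots=\theta_7=1$, and we take $N=7$.

\medskip\noindent\textbf{Step 3.} We find $a=t^3$, $\Lambda=(3|\lambda|M^2+36M^3)\,t^4$ and $\sigma(4,8)=1/630$. With $M=2$,
\[
\eps_7(2)=\frac{12|\lambda|+288}{630}.
\]

\noindent\textbf{Step 4.} If $|\lambda|\le28$, then $\eps_7(2)<1$. So \eqref{eq:test} holds and $|\Theta-\pi/3|<\pi/3$. In particular $\Theta\ne0$, which is the first assertion of Theorem~\ref{th:examples}.

\section{Improving the computation in the examples}\label{sec:improve}

One could gain accuracy by increasing $N$. It is quicker to replace $\phi$ by $E$ on the right of \eqref{eq:recex}, because the resulting series can be summed exactly. For $w=\OO(t^3)$, put
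\[
\|w\|=\sum_{n\ge3}\frac{|w_n|}{E_n},\qquad \ell(w)=\sum_{n\ge3}\frac{w_n}{E_n},
\]
where $\ell(w)$ is defined when $\|w\|<\infty$. Let $E_{\rm o}$ and $E_{\rm e}$ be the odd and even parts of $E$, and set $P=-EE^*$ and $\widetilde E=\sum_{n\ge8}E_nt^n$. Then
\[
Q(E)=PE'+i\lambda\,tE_{\rm o}E_{\rm e}.
\]

\begin{lemma}\label{lem:sums}
The series $P$ has non-negative coefficients, and
\[
\|PE'\|=S_1,\qquad\|tE_{\rm o}E_{\rm e}\|=S_2,\qquad\|tE\widetilde E\|=\frac1{2160},\qquad \|E\widetilde EE'\|\le\frac25\cdot\frac1{2160}.
\]
\end{lemma}

These sums are evaluated in Appendix~\ref{app:sums}. From now on $|\lambda|\le4$. The lemma gives
\begin{equation}\label{eq:first}
\ell(Q(E))=S_1+i\lambda S_2,\qquad\|Q(E)\|\le S_1+4S_2<0.0067 .
\end{equation}

\begin{lemma}\label{lem:lip}
Let $\nu=0.007$. If $u-E\ll\nu\widetilde E$, then $\|Q(u)-Q(E)\|\le2.8\cdot10^{-5}$.
\end{lemma}

\begin{proof}
Write $u=E+w$, so that $u\ll(1+\nu)E$. The series $uu^*-EE^*=wu^*+Ew^*$ and $u^2-E^2=w(u+E)$ are both majorized by $D=\nu(2+\nu)E\widetilde E$. Therefore
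\begin{align*}
Q(u)-Q(E)&=Pw'-(uu^*-EE^*)u'+\frac{i\lambda}4\,t\left[(u^2-E^2)-(u^2-E^2)^*\right]\\
&\ll\nu PE'+(1+\nu)DE'+2tD .
\end{align*}
By Lemma~\ref{lem:sums}, the norm of the last series is at most
\[
\nu\left[S_1+\frac{2+\nu}{2160}\left(\frac25(1+\nu)+2\right)\right]<\nu\,(0.00168+0.00224)<2.8\cdot10^{-5}.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:examples}]
We claim that $\phi-E\ll\nu\widetilde E$. By Step 2, $\phi_n=E_n$ for $n\le7$. Let $n\ge8$, and assume the claim for the coefficients of degree less than $n$. Let $u$ agree with $\phi$ in those degrees and with $E$ in all others. Then $Q(u)_k=Q(\phi)_k$ for $k\le n$. By \eqref{eq:recex}, \eqref{eq:first} and Lemma~\ref{lem:lip},
\[
\left|\frac{\phi_n}{E_n}-1\right|\le\|Q(u)\|<0.0067+2.8\cdot10^{-5}<\nu .
\]
This proves the claim, so Lemma~\ref{lem:lip} applies to $\phi$ itself. By Proposition~\ref{prop:limit} and \eqref{eq:recex}, $\Theta=\frac\pi3\bigl(1+\ell(Q(\phi))\bigr)$. Hence
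\[
\left|\Theta-\frac\pi3(1+S_1+i\lambda S_2)\right|\le\frac\pi3\|Q(\phi)-Q(E)\|<3\cdot10^{-5}.\qedhere
\]
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:limit}}\label{app:limit}

We first check that
\begin{equation}\label{eq:symmetry}
\varphi^\pm(s)=\overline{\phi^\pm(\bar s)}.
\end{equation}
Since $f,g,h$ are real, $\bigl(\overline{\varphi^\pm(\bar s)},\overline{\phi^\pm(\bar s)}\bigr)$ is also an $\OO(|s|^{-3})$ solution of \eqref{eq:inner}. By the mean value formula, its difference $d$ with $\psi^\pm$ satisfies
\[
\frac{d}{ds}\,d=\left[\operatorname{diag}\left(-i\alpha+\frac{1+i\gamma}s,\ i\alpha+\frac{1-i\gamma}s\right)+\OO(|s|^{-2})\right]d .
\]
For real $s$, the Euclidean norm thus obeys $\frac d{ds}|d|^2=\left(2/s+\OO(s^{-2})\right)|d|^2$. So $|d|$ is non-decreasing in $|s|$ far out on the real half-line. As it tends to zero, it vanishes there, and \eqref{eq:symmetry} follows by analytic continuation.

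Now regard $\psi^\pm$ as functions of $t=1/(i\alpha s)$, and let $r=1/(\alpha\rho)$. Let $\Phi$ equal $\phi^-$ on the upper half of the disc $|t|\le r$, and $\phi^+$ on the lower half. Then $\Phi=\OO(t^3)$. By Theorem~\ref{th:inner} and \eqref{eq:symmetry}, the jump $J=\phi^+-\phi^-$ across $[-r,r]$ satisfies
\begin{equation}\label{eq:jump}
J(t)=\begin{cases}
-i\,e^{\pi\gamma/2}(\alpha t)^{-1-i\gamma}e^{-1/t}\left(\Theta+\OO(t)\right),&t>0,\\[2pt]
\OO\bigl(e^{-1/|t|}\bigr),&t<0.
\end{cases}
\end{equation}
The second line comes from the estimate for the second component of $\psi^+-\psi^-$.

Adding Cauchy's formulas for the two half-discs gives, for non-real $t$ with $|t|<r$,
\[
\Phi(t)=\frac1{2\pi i}\oint_{|\xi|=r}\frac{\Phi(\xi)}{\xi-t}\,d\xi-\frac1{2\pi i}\int_{-r}^r\frac{J(\xi)}{\xi-t}\,d\xi .
\]
If $|t|\le r/2$ and $|\Im t|\ge|t|/2$, then $|\xi-t|\ge|\xi|/2$ on both contours. Moreover, $J$ is flat at $0$. Expanding $1/(\xi-t)$ as a finite geometric sum with remainder, we see that in these two sectors $\Phi$ has the asymptotic expansion $\sum p_nt^n$, where
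\begin{equation}\label{eq:moments}
p_n=\frac1{2\pi i}\oint_{|\xi|=r}\frac{\Phi(\xi)}{\xi^{n+1}}\,d\xi-\frac1{2\pi i}\int_{-r}^r\frac{J(\xi)}{\xi^{n+1}}\,d\xi .
\end{equation}
By Cauchy's estimates, this expansion may be differentiated along the imaginary axis. On that axis $\varphi^\pm=\overline{\phi^\pm}$ by \eqref{eq:symmetry}, so $\varphi^\pm$ has the expansion $(\sum p_nt^n)^*$. Hence $\sum p_nt^n$ is an $\OO(t^3)$ formal solution of \eqref{eq:AB} with $\varphi=\phi^*$. By uniqueness, $p_n=\phi_n$.

Finally, we insert \eqref{eq:jump} into \eqref{eq:moments} and use $\int_0^\infty\xi^{-z-1}e^{-1/\xi}d\xi=\Gamma(z)$. The circle contributes $\OO(r^{-n})$, and so does extending the main integral from $(0,r)$ to $(0,\infty)$. The error terms in \eqref{eq:jump} contribute $\OO(\Gamma(n))$. Therefore
\[
\phi_n=\frac{\Theta\,e^{\pi\gamma/2}}{2\pi\alpha^{1+i\gamma}}\,\Gamma(n+1+i\gamma)+\OO\bigl((n-1)!\bigr).
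\]
Dividing by $G_n$ and using \eqref{eq:kappa}, we get $\theta_n=\Theta/K+\OO(1/n)$.\qed

\section{Proof of Lemma~\ref{lem:sums}}\label{app:sums}

Euler's Beta integral gives $E_jE_k/E_{j+k+1}=\frac16\int_0^1x^j(1-x)^kdx$. Summing over $j\ge3$ and $k\ge8$,
\[
\|tE\widetilde E\|=\frac16\int_0^1x^2(1-x)^7dx=\frac1{2160}.
\]
Next we sum over odd $j\ge3$ and even $k\ge4$, and symmetrize under $x\mapsto1-x$. With $y=x(1-x)$,
\[
\|tE_{\rm o}E_{\rm e}\|=\frac16\int_0^1\frac{x^2(1-x)^3}{(1+x)(2-x)}\,dx=\frac1{12}\int_0^1\left(y-2+\frac4{2+y}\right)dx
=\frac1{12}\left(\frac16-2+\frac83\log2\right)=S_2 .
\]

For $m\ge6$, the identity $j\cdot j!=(j+1)!-j!$ and \eqref{eq:sigma} give
\begin{equation}\label{eq:derivative}
\|t^mE'\|=\sigma(m-2,m+2)-\sigma(m-1,m+2)=\frac{3m-5}{(m-2)(m-3)}\,\|t^{m+1}\| .
\end{equation}
The last fraction decreases with $m$ and equals $7/18<2/5$ at $m=11$. Since $E\widetilde E=\OO(t^{11})$, we obtain $\|E\widetilde EE'\|\le\frac25\|tE\widetilde E\|$.

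To compute $P$, we use a classical telescoping identity. With $d_j=j!\,(m+1-j)!$ we have $(m+2)\,j!\,(m-j)!=d_j+d_{j+1}$. So, for $m\ge6$,
\[
P_m=\frac1{36}\sum_{j=3}^{m-3}(-1)^{j+1}j!\,(m-j)!=\frac{d_3+(-1)^md_{m-2}}{36(m+2)}
=\frac{(1+(-1)^m)\,(m-2)!}{6(m+2)}\ge0 .
\]
By \eqref{eq:derivative}, with sums over even $m\ge6$,
\begin{align*}
\|PE'\|&=\sum_m\frac{2(3m-5)\,(m-4)!}{(m+2)!}\\
&=\frac1{60}\sum_m\left(\frac4{m-3}-\frac5{m-2}-\frac{20}{m-1}+\frac{50}m-\frac{40}{m+1}+\frac{11}{m+2}\right).
\end{align*}
Shifting indices and using $\frac13-\frac14+\frac15-\cdots=\log2-\frac12$, we conclude that
\begin{align*}
60\,\|PE'\|&=-56\left(\log2-\frac12\right)+\frac{20}3-\frac{50}4+40\left(\frac13+\frac15\right)-11\left(\frac14+\frac16\right)\\
&=\frac{467}{12}-56\log2=60\,S_1 .
\end{align*}
\qed

\end{document}
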